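# Curious q-Hermite polynomials and the Touchard–Riordan formula in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigler and Zeng described the moments of a one-parameter Askey–Wilson measure by an operator formula, by matchings, and by q-Fibonacci polynomials. We extend all three descriptions to Gustafson's measure in $n$ variables with $2n+2$ parameters. The weight $q^{\text{crossings}}$ becomes the probability that a random matrix over $\mathbb F_{1/q}$, supported on the crossings, is locally nilpotent of order at most $n$. We obtain one formula containing both the Touchard–Riordan formula and the Bessel determinant that counts $(n+1)$-noncrossing matchings.

## 1. Known results

Let $0<q<1$, $(u)_k=\prod_{i=0}^{k-1}(1-uq^i)$, and $D_qf(x)=(f(x)-f(qx))/((1-q)x)$.

Up to rescaling, the curious q-Hermite polynomial of Cigler and Zeng [CZ] is $H_N(x)=H_N(x,q-1|q)$. It is the $N$th moment of $z+z^{-1}$ for the Askey–Wilson measure with parameters $(x,0,0,0)$. They showed that

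$$H_N(x)=(x+(1-q)D_q)^N1,\tag{1}$$

$$H_N(x)=\sum_m(1-q)^{\mathrm{ed}(m)}x^{N-2\mathrm{ed}(m)}q^{\mathrm{cr}(m)+\mathrm c(m)},\tag{2}$$

$$H_N(x)=\sum_{0\le k\le N/2}\left(\binom Nk-\binom N{k-1}\right)F_{N+1-2k}(x,-1).\tag{3}$$

Formula (2) is taken from Ismail and Stanton [IS]. Its sum runs over partial matchings of $[N]=\{1,\dots,N\}$. The statistics $\mathrm{ed}$, $\mathrm{cr}$ and $\mathrm c$ count edges, crossings, and pairs consisting of an edge and an unmatched vertex below it. In (3), the $F_k$ are q-Fibonacci polynomials. Setting $x=0$ gives the Touchard–Riordan formula for the set $\mathcal M_k$ of perfect matchings of $[2k]$:

$$(1-q)^k\sum_{m\in\mathcal M_k}q^{\mathrm{cr}(m)}=\sum_{j}(-1)^jq^{\binom j2}\binom{2k}{k+j}.\tag{4}$$

**One variable.** The coefficients in (3) were also found by Josuat-Vergès [JV]. Moment formulas with all four Askey–Wilson parameters are due to Corteel, Stanley, Stanton and Williams [CSSW] and to Kim and Stanton [KS]. The latter give analogues of both (2) and (3), building on the matching model of Ismail, Stanton and Viennot [ISV]. Mixed moments are treated in [CJKK].

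**Several variables.** Cho et al. [C+] give an explicit formula for Koornwinder moments at $t=q$. For $n>1$ their measure differs from ours, which contains the Koornwinder measure at $t=0$. Okazaki and Smith [OS] study symplectic character averages, including those considered here, as Wilson line half-indices, and express them through Askey–Wilson type moments. Lewis et al. [LMSS] give coloured chord rules for a type $A$ analogue.

**The case $q=0$.** Matchings without $n+1$ mutually crossing edges are counted by a determinant of Bessel functions [GM, CDDSY]. They are equinumerous with matchings without $n+1$ mutually nested edges [CDDSY, Kr].

## 2. New results

Fix $n\ge1$ and put $h=n+1$. On the torus $|z_1|=\dots=|z_n|=1$, let $y_i=z_i+z_i^{-1}$ and $p=y_1+\dots+y_n$. Define

$$d\omega=\frac{(q)_\infty^n}{2^nn!}\prod_i(z_i^{\pm2})_\infty\prod_{i<j}(z_i^{\pm1}z_j^{\pm1})_\infty\prod_i\frac{dz_i}{2\pi\mathrm iz_i},\qquad \Pi(a)=\prod_i\frac1{(az_i^{\pm1})_\infty},$$

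where $\pm$ indicates a product over all signs. Gustafson [G] proved that, for $|a_1|,\dots,|a_{2h}|<1$ and $E=a_1\cdots a_{2h}$,

$$Z(a):=\int\prod_{l=1}^{2h}\Pi(a_l)\,d\omega=\frac{(E)_\infty}{\prod_{k<l}(a_ka_l)_\infty}.\tag{5}$$

For a symmetric polynomial $f$ in $y_1,\dots,y_n$, put

$$\langle f\rangle_a=\frac1{Z(a)}\int f\prod_l\Pi(a_l)\,d\omega,\qquad H_N(a)=\langle p^N\rangle_a .$$

Parameters that are not listed are zero. The case $n=1$ is the full Askey–Wilson case, and $n=1$, $a=(x)$ is the case of [CZ]. Theorems 1, 2 and 3 extend (1), (2) and (3), respectively.

### The operator formula

Let $T_j$ be the shift $a_j\mapsto qa_j$, let $\xi_j=a_j+a_j^{-1}$, and let $e_k$ be the $k$th elementary symmetric polynomial. Define first-order q-difference operators $\mathcal E_k$ by

$$\sum_{k=0}^n(-1)^ku^{n-k}\mathcal E_k=\prod_{j=1}^n(u-\xi_j)+\sum_{j=1}^n\frac{\prod_{l>n}(1-a_ja_l)}{a_j(1-E)}\prod_{\substack{k\le n\\k\ne j}}\frac{a_k(u-\xi_k)}{a_k-a_j}\;T_j .$$

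**Theorem 1.** For every symmetric polynomial $f$, we have $\langle e_k(y)f\rangle_a=\mathcal E_k\langle f\rangle_a$ as meromorphic functions of $a$. In particular $H_N(a)=\mathcal E_1^N1$, and

$$H_N(x_1,\dots,x_n)=\Bigg(\sum_jx_j+(1-q)\sum_j\prod_{k\ne j}\frac{x_k}{x_k-x_j}\,D_{q,x_j}\Bigg)^N1 .\tag{6}$$

### The matching model

A *diagram* $G$ on $[r]$ is a finite multiset of arcs $(i,j)$ with $1\le i<j\le r$. Write $m_{ij}$ for the multiplicity of $(i,j)$. This arc *covers the gap* $t$ if $i\le t<j$.

Suppose $Q=1/q$ is a prime power. Let $A$ be a random matrix over $\mathbb F_Q$ indexed by the arcs of $G$, counted with multiplicity. For $e=(i,j)$ and $e'=(k,l)$, the entry $A_{e'e}$ is uniform if $k<i<l<j$, and zero otherwise. The entries are independent. Let $A_t$ be the principal submatrix on the arcs covering the gap $t$, and define

$$w_n(G)=\Pr\big(A_t^{\,n}=0\text{ for all }t\big).$$

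Define $w_n'(G)$ in the same way, with the nesting condition $k<i<j<l$ in place of the crossing condition.

Clearly $w_1(G)=q^{\mathrm{cr}(G)}$. If $G$ has no $n+1$ mutually crossing arcs, then $w_n(G)=1$. Otherwise some entry of some $A_t^n$ is a nonzero polynomial in the random entries, so $w_n(G)\to0$ as $q\to0$.

**Theorem 2.** Let $1/q$ be a prime power.

(a) For every $r$, as power series in $a_1,\dots,a_r$,
$$\int\prod_{t=1}^r\Pi(a_t)\,d\omega=\sum_{G\text{ on }[r]}w_n(G)\prod_{i<j}\frac{(a_ia_j)^{m_{ij}}}{(q)_{m_{ij}}}.$$

(b) For $0\le r\le n+1$,
$$H_N(x_1,\dots,x_r)=\sum_G(1-q)^{\mathrm{ed}(G)}\,w_n(G)\prod_{j=1}^rx_j^{\deg(N+j)}.$$
Here $G$ is obtained from a partial matching of $[N]$ with $\mathrm{ed}(G)$ edges by joining each unmatched vertex to one of $N+1,\dots,N+r$.

(c) Both statements also hold with $w_n'$ in place of $w_n$.

For $n=r=1$, part (b) is (2). For $n=1$, part (a) is equivalent to the matching theorem of [ISV]. Since $\Pi(a)=1+ap/(1-q)+\cdots$, part (a) also gives a model with all $2n+2$ parameters. Namely, $Z(a)H_N(a)/(1-q)^N$ is the weighted sum over diagrams on $[N+2h]$ whose first $N$ vertices have degree one.

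### The Fibonacci expansion

Let $\rho=(n,\dots,1)$. For a partition $\lambda$ with at most $n$ rows, the symplectic character is

$$\mathrm{sp}_\lambda=\det\big(z_i^{\lambda_j+\rho_j}-z_i^{-\lambda_j-\rho_j}\big)/\delta,\qquad \delta=\det\big(z_i^{\rho_j}-z_i^{-\rho_j}\big).$$

Let $\mathrm{osc}(N,\lambda)$ count the $N$-step walks from $\emptyset$ to $\lambda$ that add or remove one box at each step and never have more than $n$ rows.

Assume $E\notin\{q,\dots,q^n\}$. For $1\le j\le n$, comparison of coefficients shows that there is a unique power series $\Phi_j(u)=\sum_kF_{j,k}u^k$ with

$$\prod_{l=1}^{2h}(1-a_lu)\,\Phi_j(u)-q^{-j}\prod_{l=1}^{2h}(qu-a_l)\,\Phi_j(qu)=(1-Eq^{-j})(1-q^ju^{2j}).\tag{7}$$

We have $F_{j,0}=1$, and we set $F_{j,k}=0$ for $k<0$.

**Theorem 3.** We have $\langle\mathrm{sp}_\lambda\rangle_a=\det(F_{j,\lambda_i-i+j})_{i,j=1}^n$ and

$$H_N(a)=\sum_\lambda\mathrm{osc}(N,\lambda)\,\det\big(F_{j,\lambda_i-i+j}\big)_{i,j=1}^n.\tag{8}$$

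For $|E|<q^n$, the entries are given explicitly by

$$\Phi_j(u)=(1-Eq^{-j})\sum_{m\ge0}q^{-jm}\big(1-q^{j(2m+1)}u^{2j}\big)\prod_{l=1}^{2h}\frac{\prod_{s=1}^m(q^su-a_l)}{(a_lu)_{m+1}}.\tag{9}$$

For $n=1$ and $a=(x)$, Theorem 1 and the operator definition of $F_k$ in [CZ] give $\langle\mathrm{sp}_{(k)}\rangle_x=F_{k+1}(x,-1)$. The numbers $\mathrm{osc}$ are then ballot numbers, so (8) becomes (3).

### The Touchard–Riordan formula in rank n

Define $I_l=I_l(2t)$ by $e^{t(z+1/z)}=\sum_{l\in\mathbb Z}I_lz^l$.

**Corollary 4.** Let $1/q$ be a prime power. Then

$$\sum_{k\ge0}\frac{(1-q)^kt^{2k}}{(2k)!}\sum_{G\in\mathcal M_k}w_n(G)=\det_{1\le i,j\le n}\Bigg(\sum_{m\in\mathbb Z}q^{hm^2+jm}\big(I_{2hm+j-i}-I_{2hm+j+i}\big)\Bigg).\tag{10}$$

If $C_{n,k}$ counts the matchings in $\mathcal M_k$ without $n+1$ mutually crossing edges, then

$$\sum_{G\in\mathcal M_k}w_n(G)\sim(q)_\infty^{\,n(2n+1)}\,(1-q)^{-k}\,C_{n,k}\qquad(k\to\infty).$$

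For $n=1$, (10) is (4). As $q\to0$, it becomes the formula $\det(I_{i-j}-I_{i+j})$ of [GM, CDDSY].

**Novelty and sources of the methods.** To my knowledge, Theorems 1–3 and Corollary 4 are new for $n\ge2$, with the following qualifications.

- At $a=0$, Theorem 3 is a form of Macdonald's affine $C_n$ identity [M1].
- The q-integration by parts in Section 5 is a standard method of Aomoto and Ito; see [IN] and its references.
- The double count in Lemma 6 adapts an idea of Karp and Thomas [KT]. Their theorem covers the nesting case in which all left endpoints precede all right endpoints.

A different finite-field interpretation of (4) is due to Prasad and Ram [PR].

## 3. Proof of Theorem 1

We have $\Pi(qa_j)=a_j^n\prod_i(\xi_j-y_i)\,\Pi(a_j)$. By (5), $T_jZ/Z=\prod_{l\ne j}(1-a_ja_l)/(1-E)$. Hence

$$\Big\langle f\prod_i(\xi_j-y_i)\Big\rangle_a=\frac{\prod_{l\ne j}(1-a_ja_l)}{a_j^n(1-E)}\;T_j\langle f\rangle_a.\tag{11}$$

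Also,

$$\xi_j-\xi_k=\frac{(a_k-a_j)(1-a_ja_k)}{a_ja_k}.\tag{12}$$

Lagrange interpolation at $\xi_1,\dots,\xi_n$ gives

$$\prod_i(u-y_i)=\prod_{j=1}^n(u-\xi_j)+\sum_{j=1}^n\prod_i(\xi_j-y_i)\prod_{\substack{k\le n\\k\ne j}}\frac{u-\xi_k}{\xi_j-\xi_k}.$$

Multiply by $f$, average, and use (11) and (12). Comparing coefficients of $u$ gives $\langle e_k(y)f\rangle_a=\mathcal E_k\langle f\rangle_a$.

For $a=(x_1,\dots,x_n)$, put $L_j=\prod_{k\ne j}x_k/(x_k-x_j)$. Then
$$\mathcal E_1=\sum_j(x_j+x_j^{-1})-\sum_jL_jx_j^{-1}T_j.$$
Interpolate the polynomial $\big(1-\prod_k(1-u/x_k)\big)/u$ at $x_1,\dots,x_n$ and set $u=0$. This gives $\sum_jx_j^{-1}=\sum_jL_jx_j^{-1}$, and (6) follows. ∎

## 4. Proof of Theorem 2

We express both the integral and the sum over diagrams as the same sum over sequences of partitions.

### 4.1. Standard facts

For partitions $\lambda,\mu$, put

$$b_\lambda=\prod_i(q)_{\lambda_i-\lambda_{i+1}},\qquad \psi_{\lambda/\mu}=\prod_i{\lambda_i-\lambda_{i+1}\brack\lambda_i-\mu_i}_q,\qquad\|\lambda\|=\sum_i\lambda_i^2 .$$

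Thus $\psi_{\lambda/\mu}=0$ unless $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$.

Let $P_\lambda$ be the Macdonald polynomial at $t=0$. In $r$ variables it is homogeneous of degree $|\lambda|$, and it vanishes if $\lambda$ has more than $r$ rows. The remaining $P_\lambda$ form a basis of the symmetric polynomials. We use the eigenvalue equation, the branching rule and the Pieri rule [M2, VI.4, VI.6, VI.7]:

$$\sum_{j=1}^r\prod_{k\ne j}\frac{x_k}{x_k-x_j}\,T_jP_\lambda=q^{\lambda_r}P_\lambda,\tag{13}$$

$$P_\lambda(x,a)=\sum_\mu\psi_{\lambda/\mu}\,a^{|\lambda|-|\mu|}P_\mu(x),\tag{14}$$

$$\frac{P_\mu(x)}{\prod_i(ax_i)_\infty}=\sum_\nu\frac{b_\mu}{b_\nu}\psi_{\nu/\mu}\,a^{|\nu|-|\mu|}P_\nu(x).\tag{15}$$

The *type* of a nilpotent operator $B$ over $\mathbb F_Q$ will mean the conjugate of its Jordan partition. So $B^n=0$ exactly when its type has at most $n$ rows. If $B$ has type $\lambda$, then the following hold [M2, II.1, II.4].

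- The centralizer of $B$ in the general linear group has order $Q^{\|\lambda\|}b_\lambda$.
- The number of subspaces of $\ker B$ with quotient of type $\mu$, and the number of subspaces of type $\mu$ containing $\operatorname{im}B$, both equal
$$Q^{(\|\lambda\|-\|\mu\|-(|\lambda|-|\mu|)^2)/2}\,\psi_{\lambda/\mu}.\tag{16}$$

### 4.2. The integral side

**Lemma 5.** There are linear functionals $c_\lambda$, indexed by the partitions with at most $n$ rows, such that, as power series,

$$\langle f\rangle_{x_1,\dots,x_{n+1}}=\sum_\lambda c_\lambda(f)P_\lambda(x_1,\dots,x_{n+1}).\tag{17}$$

They satisfy $c_\lambda(1)=\delta_{\lambda,\emptyset}$ and $c_\emptyset(f)=\int f\,d\omega$. Coefficientwise in a single variable $a$,

$$c_\nu(\Pi(a)f)=\sum_{\lambda,\mu}c_\lambda(f)\,\psi_{\lambda/\mu}\psi_{\nu/\mu}\frac{b_\mu}{b_\nu}\,a^{|\lambda|+|\nu|-2|\mu|}.\tag{18}$$

*Proof.* The left side of (17) is symmetric and holomorphic near $0$. It therefore expands in the $P_\lambda$ with at most $n+1$ rows. We must exclude those with exactly $n+1$ rows.

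Interpolate the monic polynomial $\prod_i(u-y_i)$ at the $n+1$ nodes $\xi_j=x_j+x_j^{-1}$ and take the leading coefficient:

$$1=\sum_{j=1}^{n+1}\frac{\prod_i(\xi_j-y_i)}{\prod_{k\ne j}(\xi_j-\xi_k)}.$$

Multiply by $f$ and average. Here $E=0$, so (11) and (12) give

$$\langle f\rangle=\sum_{j=1}^{n+1}\prod_{k\ne j}\frac{x_k}{x_k-x_j}\,T_j\langle f\rangle .$$

The operator on the right preserves degree. By (13), only partitions with $q^{\lambda_{n+1}}=1$ can occur, which proves (17). Taking $f=1$, and taking $x=0$, gives the two stated special values.

Now let $x=(x_1,\dots,x_n)$. By (5),

$$\langle\Pi(a)f\rangle_x=\frac{Z(x,a)}{Z(x)}\langle f\rangle_{x,a}=\frac1{\prod_i(ax_i)_\infty}\sum_\lambda c_\lambda(f)P_\lambda(x,a).$$

Apply (14), then (15), and compare coefficients of $P_\nu(x)$. This gives (18). ∎

For $\alpha,\beta\in\mathbb Z_{\ge0}^r$, define

$$S(\alpha,\beta)=\sum\prod_{t=1}^r\psi_{\lambda^{t-1}/\mu^t}\,\psi_{\lambda^t/\mu^t}\,\frac{b_{\mu^t}}{b_{\lambda^t}}.$$

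The sum runs over sequences $\emptyset=\lambda^0,\mu^1,\lambda^1,\dots,\mu^r,\lambda^r=\emptyset$ of partitions with at most $n$ rows such that $|\lambda^{t-1}|-|\mu^t|=\alpha_t$ and $|\lambda^t|-|\mu^t|=\beta_t$. Iterating (18) gives

$$\int\prod_{t=1}^r\Pi(a_t)\,d\omega=\sum_{\alpha,\beta}S(\alpha,\beta)\prod_ta_t^{\alpha_t+\beta_t}.\tag{19}$$

### 4.3. The diagram side

**Lemma 6.** Let $G$ run over the diagrams on $[r]$ in which $\alpha_t$ arcs end at $t$ and $\beta_t$ arcs start at $t$, for each $t$. Then

$$\sum_G\frac{w_n(G)}{\prod(q)_{m_{ij}}}=S(\alpha,\beta)=\sum_G\frac{w_n'(G)}{\prod(q)_{m_{ij}}}.$$

*Proof.* Put $d_t=\sum_{s\le t}(\beta_s-\alpha_s)$. All three expressions vanish unless $d_r=0$ and $\alpha_t\le d_{t-1}$ for all $t$, so assume this. Let

$$V_t=\mathbb F_Q^{d_t},\qquad\Gamma=\prod_tGL(V_t),\qquad\kappa=\tfrac12\sum_t(\alpha_t^2+\beta_t^2).$$

Let $X$ be the set of families of linear maps $g_t:V_{t-1}\to V_t$ and $B_t:V_t\to V_t$ satisfying

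$$\dim\ker g_t=\alpha_t,\qquad B_tg_t=g_tB_{t-1},\qquad B_t^n=0,$$

$$B_{t-1}(\ker g_t)=0,\qquad \operatorname{im}B_t\subseteq\operatorname{im}g_t.\tag{20}$$

We compute $|X|/|\Gamma|$ in two ways.

*Choosing $g$ first.* A sequence of linear maps is a direct sum of interval representations, with unique multiplicities (Gabriel's theorem in type $A$). Hence the $\Gamma$-orbits of families $g$ correspond to the diagrams $G$ in the statement. In the standard representative, $V_t$ has as basis the arcs covering the gap $t$. The map $g_t$ kills the arcs ending at $t$ and sends each other arc to itself.

Consider a homomorphism from the interval of $e=(i,j)$ to the interval of $e'=(k,l)$. If it is nonzero, its image is an initial segment of the first interval and a final segment of the second. So the space of homomorphisms is one-dimensional if

$$k\le i<l\le j,\tag{21}$$

and zero otherwise. A family $B$ commuting with $g$ is therefore a matrix $(B_{e'e})$ supported on the pairs (21), and $B_t$ is its principal submatrix at the gap $t$.

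The first condition in (20) says that the entries with $l=j$ vanish. The second says that the entries with $k=i$ vanish. Only the crossings remain. Thus exactly $Q^{\mathrm{cr}(G)}w_n(G)$ families $B$ complete $g$ to an element of $X$.

The stabilizer of $g$ consists of the invertible matrices supported on (21). These are block triangular, with diagonal blocks of sizes $m_{ij}$. The stabilizer therefore has order $Q^D\prod(q)_{m_{ij}}$, where $D$ is the number of ordered pairs of arcs satisfying (21).

Among these pairs, $\frac12(\beta_t^2+\sum_jm_{tj}^2)$ have common left endpoint $t$, and $\frac12(\alpha_t^2+\sum_im_{it}^2)$ have common right endpoint $t$. In total, $\sum m_{ij}^2$ pairs share both endpoints. Hence $D=\mathrm{cr}(G)+\kappa$, and the orbit–stabilizer theorem gives

$$\frac{|X|}{|\Gamma|}=q^\kappa\sum_G\frac{w_n(G)}{\prod(q)_{m_{ij}}}.$$

*Choosing $B$ first.* Let $B_t$ have type $\lambda^t$, which has at most $n$ rows. An admissible map $g_t$ with image of type $\mu$ is specified by its kernel, its image, and a $B$-equivariant isomorphism from $V_{t-1}/\ker g_t$ to the image. By (16) and the centralizer formula, the number of such maps is

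$$Q^{(\|\lambda^{t-1}\|+\|\lambda^t\|-\alpha_t^2-\beta_t^2)/2}\,\psi_{\lambda^{t-1}/\mu}\,\psi_{\lambda^t/\mu}\,b_\mu .$$

Multiply over $t$, divide by the centralizer orders $Q^{\|\lambda^t\|}b_{\lambda^t}$, and sum over all types. The result is $|X|/|\Gamma|=q^\kappa S(\alpha,\beta)$. This proves the first equality.

*Nestings.* Replace $g_t$ by a pair of injections $V_{t-1}\leftarrow U_t\to V_t$, where $U_t=\mathbb F_Q^{d_{t-1}-\alpha_t}$. Add the factors $GL(U_t)$ to $\Gamma$. Let $B$ be an endomorphism of this zigzag with $B_t^n=0$. In place of (20), require that the images of $B_{t-1}$ and $B_t$ lie in the respective images of $U_t$.

In the second count, each of the two injections contributes (16) times $Q^{\|\mu\|}b_\mu$. We divide once by $Q^{\|\mu\|}b_\mu$ for the new group factor. The total is again $q^\kappa S(\alpha,\beta)$.

In the first count, injectivity forces every interval summand to begin and end at a $V$-vertex. So the orbits again correspond to the diagrams $G$. The $V$-vertices are sinks, so a homomorphism from $e$ to $e'$ vanishes if $e$ extends beyond $e'$ on either side. Otherwise the space of homomorphisms is spanned by the inclusion. Thus (21) is replaced by $k\le i<j\le l$.

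The conditions on images again remove exactly the entries with $k=i$ or $l=j$, and there are again $\kappa$ such pairs. The remaining pairs are the nestings. This proves the second equality. ∎

### 4.4. Conclusion

Part (a) of Theorem 2 follows from (19) and Lemma 6.

For (b), note that $p^N$ is $(1-q)^N$ times the coefficient of $a_1\cdots a_N$ in $\prod_t\Pi(a_t)$. By (18), $c_\lambda(p^N)/(1-q)^N$ is the weighted sum over $N$ steps from $\emptyset$ to $\lambda$, each with $\alpha_t+\beta_t=1$.

By (14), $P_\lambda(x_1,\dots,x_r)$ is the weighted sum over $r$ further steps from $\lambda$ to $\emptyset$, each with $\beta_t=0$. Since $r\le n+1$, equation (17) applies and gives

$$H_N(x_1,\dots,x_r)=(1-q)^N\sum_{\alpha,\beta}S(\alpha,\beta)\prod_jx_j^{\alpha_{N+j}},$$

where $\alpha_t+\beta_t=1$ for $t\le N$ and $\beta_t=0$ for $t>N$.

Now apply Lemma 6. The diagrams that occur are those described in (b). Each has $N-\mathrm{ed}(G)$ arcs, all of multiplicity one, and (b) follows. Part (c) follows from the second equality of Lemma 6. ∎

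## 5. Proof of Theorem 3

**Step 1: an alternating array.** Let $\theta(u)=(u)_\infty(q/u)_\infty$. Then $\theta(qu)=-u^{-1}\theta(u)$ and $(u^{\pm1})_\infty=(1-u^{-1})\theta(u)$. By the Weyl denominator formula, the density of $\langle\cdot\rangle_a$ is a constant multiple of $\delta W$, where

$$W=z^{-\rho}\prod_i\theta(z_i^2)\prod_{i<j}\theta(z_iz_j)\theta(z_i/z_j)\prod_l\Pi(a_l).$$

The density is invariant under permutations and inversions of the $z_i$, and $\delta$ is anti-invariant. So $W$ is anti-invariant.

For $k\in\mathbb Z^n$, let $M(k)$ be the constant term of $z^kW$ on the torus. Then $M$ is alternating, and odd in each coordinate. Expanding the numerator of $\mathrm{sp}_\lambda$ and using $\langle1\rangle_a=1$, we find that $M(\rho)\ne0$ and

$$\langle\mathrm{sp}_\lambda\rangle_a=M(\lambda+\rho)/M(\rho).\tag{22}$$

**Step 2: a recurrence.** Put $R(u)=\prod_l(1-a_lu)$. Fix $z_2,\dots,z_n$ on the unit circle and write $z=z_1$. Then

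$$W(qz)=q^{-h}z^{-2h}\frac{R(z)}{R(1/(qz))}W(z).$$

The function $K(z)=z^hR(1/z)W(z)$ is holomorphic on $q\le|z|\le1$, because $R(1/z)$ cancels the poles at $z=a_l$. It satisfies $K(qz)=z^{-h}R(z)W(z)$.

By Cauchy's theorem, $z^kK(z)$ and $q^kz^kK(qz)$ have the same constant term. Therefore $M$, as a function of its first coordinate, solves

$$\sum_{s=0}^{2h}(-1)^se_s(a)\big(v_{k+h-s}-q^kv_{k-h+s}\big)=0\qquad(k\in\mathbb Z).\tag{23}$$

Since $M$ is alternating, the same holds in every coordinate.

An odd solution of (23) is determined by $v_1,\dots,v_n$. Indeed, the equation with $k=0$ determines $v_h$, whose coefficient is $2(1-E)\ne0$. For $k\ge1$, the equation determines $v_{k+h}$, whose coefficient is $1-q^kE\ne0$.

**Step 3: explicit solutions.** For a formal bilateral series $V(u)=\sum v_ku^k$, equation (23) says that $\mathcal LV=0$, where

$$(\mathcal LV)(u)=u^{-h}R(u)V(u)-(qu)^hR(1/(qu))V(qu).$$

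Write $V^*(u)=V(1/u)$. Direct substitution gives $(\mathcal LV^*)(u)=-(\mathcal LV)(1/(qu))$.

Let $Y_j=u^{h-j}\Phi_j(u)$. Equation (7) says that

$$\mathcal LY_j=(1-Eq^{-j})(u^{-j}-q^ju^j).$$

The right side changes sign under $u\mapsto1/(qu)$, so $\mathcal LY_j^*=\mathcal LY_j$. The coefficients $v^{(j)}_k$ of $Y_j-Y_j^*$ therefore form an odd solution of (23), and $v_k^{(j)}=F_{j,k-h+j}$ for $k\ge1$.

**Step 4: the determinant.** The matrix $(v^{(j)}_{\rho_i})=(F_{j,j-i})$ is unitriangular. Hence the alternating function

$$M(k)-M(\rho)\det\big(v^{(j)}_{k_i}\big)$$

vanishes on $\{1,\dots,n\}^n$. It is an odd solution of (23) in each coordinate, so by Step 2 it vanishes everywhere. With (22), this proves the formula for $\langle\mathrm{sp}_\lambda\rangle_a$.

Multiplying the numerator of $\mathrm{sp}_\lambda$ by $p$ gives $p\,\mathrm{sp}_\lambda=\sum_\nu\mathrm{sp}_\nu$. Here $\nu$ differs from $\lambda$ by one box and has at most $n$ rows. This proves (8).

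Finally, solve (7) for $\Phi_j(u)$ and iterate $m$ times. We obtain the first $m$ terms of (9), with remainder

$$q^{-jm}\prod_l\frac{\prod_{s=1}^m(q^su-a_l)}{(a_lu)_m}\;\Phi_j(q^mu).$$

Passing from $m$ to $m+1$ multiplies the prefactor by a function that tends to $Eq^{-j}$, uniformly for $|u|\le1$. If $|E|<q^n$, the remainder therefore tends to zero coefficientwise. This proves (9). ∎

## 6. Proof of Corollary 4

By Theorem 2(b) with $r=0$, the left side of (10) is $\langle e^{tp}\rangle_0$. We have

$$e^{t(z+1/z)}(z^i-z^{-i})=\sum_{l\ge1}(I_{l-i}-I_{l+i})(z^l-z^{-l}).$$

Use this to expand $e^{tp}\delta$, and apply Theorem 3 and the Cauchy–Binet formula. After reversing the order of the rows and of the columns, we obtain

$$\langle e^{tp}\rangle_0=\det_{1\le i,j\le n}\Big(\sum_{l\ge1}(I_{l-i}-I_{l+i})\,v_l^{(h-j)}\Big).$$

All sums converge as formal series in $t$, since $I_l=O(t^{|l|})$. At $a=0$, formula (9) gives

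$$\sum_lv_l^{(h-j)}u^l=\sum_{m\in\mathbb Z}q^{hm^2+jm}\big(u^{2hm+j}-u^{-2hm-j}\big).$$

Since $I_{l-i}-I_{l+i}$ is odd in $l$, (10) follows.

For the asymptotics, let $\omega_0$ be the measure $\omega$ at $q=0$, that is, the Weyl measure of $Sp(2n)$. Then $\int p^{2k}d\omega_0=\mathrm{osc}(2k,\emptyset)$, which equals $C_{n,k}$ by [CDDSY]. The function

$$\frac{d\omega}{d\omega_0}=(q)_\infty^n\prod_i(qz_i^{\pm2})_\infty\prod_{i<j}(qz_i^{\pm1}z_j^{\pm1})_\infty$$

is continuous and equals $(q)_\infty^{n(2n+1)}$ at $z=\pm(1,\dots,1)$. These are the only points where $|p|$ is maximal, and $\omega_0$ has full support. So the probability measures $p^{2k}d\omega_0/C_{n,k}$ concentrate at these two points as $k\to\infty$. Hence $\langle p^{2k}\rangle_0/C_{n,k}\to(q)_\infty^{n(2n+1)}$. ∎

## 7. Two examples

**Rank two on six points.** Of the 15 matchings in $\mathcal M_3$, only the triple crossing has $w_2\ne1$. Its weight is $1-(1-q)^2$.

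In (8) at $a=0$, the contributing partitions are as follows.

| $\lambda$ | $\emptyset$ | $(2)$ | $(3,1)$ | $(3,3)$ | $(5,1)$ | $(6)$ |
|---|---|---|---|---|---|---|
| $\mathrm{osc}(6,\lambda)$ | 14 | 40 | 35 | 5 | 5 | 1 |
| $\langle\mathrm{sp}_\lambda\rangle_0$ | $1$ | $-q$ | $q^2$ | $-q^3$ | $-q^4$ | $q^5$ |

As Theorems 2 and 3 require,
$$(1-q)^3\big(15-(1-q)^2\big)=14-40q+35q^2-5q^3-5q^4+q^5 .$$

**The numerator of Gustafson's integral.** A diagram on at most $2n+1$ points has no $n+1$ mutually crossing arcs. So $w_n=1$, and the sum in Theorem 2(a) is $\prod_{i<j}1/(a_ia_j)_\infty$. On $2n+2$ points there is exactly one such pattern, formed by the arcs $(i,i+h)$. This pattern accounts for the factor $(E)_\infty$ in (5).
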